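# A short analysis of the lazy algorithm for open online dial-a-ride

Claude

*Autonomous unpublished manuscript*

**Abstract.** Open online dial-a-ride asks one server to finish, as early as possible, a set of transportation requests that are released over time in a metric space. Baligács, Disser, Soheil and Weckbecker [WADS, 2023] proved that the algorithm Lazy has competitive ratio $3/2+\sqrt{11/12}\approx 2.457$ on general metric spaces. We give a self-contained proof of this theorem based on two short lemmas. A small change to one of them also recovers their ratio of $2.366$ on the half-line.

## 1 Introduction

An instance of *open online dial-a-ride* consists of a metric space $(M,d)$ with an origin $O$, a capacity $c\in\mathbb N\cup\{\infty\}$, and a finite sequence $\sigma$ of requests $(a,b;t)$. A server leaves $O$ at time $0$, travels with speed at most one, and carries at most $c$ requests at once. To serve $(a,b;t)$, it picks the request up at $a$, no earlier than the release time $t$, and keeps it on board until delivering it at $b$. The cost of a solution is the time of its last delivery.

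An online algorithm Alg learns of each request at its release time. Its *competitive ratio* is the infimum of all $\rho$ such that $\mathrm{Alg}(\sigma)\le\rho\cdot\mathrm{Opt}(\sigma)$ for every $\sigma$, where $\mathrm{Opt}(\sigma)$ is the optimal offline cost.

**Our results.** We give a new proof of the main theorem of Baligács, Disser, Soheil and Weckbecker [5].

**Theorem 1 ([5]).** *Let $\alpha\ge\frac12+\sqrt{11/12}$. For every capacity $c\in\mathbb N\cup\{\infty\}$, the competitive ratio of $\mathrm{Lazy}(\alpha)$ on general metric spaces is $1+\alpha$. The smallest such $\alpha$ gives the ratio $\frac32+\sqrt{11/12}\approx2.457$.*

The proof in [5] is an induction over the schedules of the algorithm, and its step takes five lemmas. It branches on the order in which the optimum handles two particular requests, and then on the size of a certain distance. In the hardest branch, it reconstructs how the previous schedule began and shows by contradiction that the optimum finishes that schedule's requests before picking up a new one. Along the way, $\alpha$ has to clear the thresholds $1.281$, $1.343$, $1.366$, $1.436$ and $1.457$.

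Two new ingredients remove these branches. First, we show that *every* schedule either starts at the origin as early as the algorithm allows, or contains only requests that were released late (Lemma 1). Second, we turn this alternative into an inequality that applies no matter how the optimum interleaves old and new requests (Lemma 2). The theorem then follows in a few lines.

The same argument gives the second upper bound of [5].

**Theorem 2 ([5]).** *Let $\alpha=\frac{1+\sqrt3}{2}$. For every capacity, the competitive ratio of $\mathrm{Lazy}(\alpha)$ on the half-line is $1+\alpha\approx2.366$.*

**Related work.** Lazy is due to Baligács, Disser, Mosis and Weckbecker [4], and is related to Lipmann's Wait-or-Ignore [11]. They proved a ratio of $2.618$ and showed that no choice of $\alpha$ achieves less than $2.457$.

We reuse several ideas from [4] and [5], and prove everything we need.

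- From [4] come the induction on completion times, the estimate of a schedule through the optimum's first new pickup, the use of a failed return test to limit the growth of the optimum, and the one-request lower bound.
- From [5] come the optimum's last old delivery as a reference point, inequality (3) and its half-line analogue, and the idea of applying the return test one schedule earlier (Lemmas 4–6 of the arXiv version).

The proof in [5] is the simplest earlier one we know. We were unable to consult the body of Baligács's later dissertation [3], so our comparison does not cover it.

Every online algorithm for the open problem has ratio at least $2.05$ [8], and algorithms that never interrupt a schedule have ratio at least $2.5$ [7]. If the server must end at the origin, the optimal ratio is $2$ [1, 2, 10]. For open online TSP, where $a=b$ in each request, the ratios $1+\sqrt2$ on general metric spaces [9] and $1.75$ on the half-line [6] are attainable.

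## 2 Algorithm description and notation

Let $\mathrm{Opt}[t]$ be an optimal offline solution for the requests released up to time $t$, and let $\mathrm{Opt}(t)$ be its cost. This cost is nondecreasing in $t$ and is at least the release time of each of these requests. Let $S(R,x)$ be a shortest schedule that starts at $x$ with an empty server and serves the set $R$, disregarding release times. It ends with its last delivery. Note that a solution stays feasible if some of its requests are omitted.

For $\alpha>1$, the algorithm $\mathrm{Lazy}(\alpha)$ of [4] consists of two rules.

> **Return rule.** When a request is released at time $t$, test whether the server can deliver its current load and reach $O$ by time $\alpha\cdot\mathrm{Opt}(t)$. If so, abandon the current activity and make this *return* as fast as possible. Otherwise, carry on.
>
> **Start rule.** When the server is neither returning nor following a schedule, it stays at its position $x$ until the first time $t\ge\alpha\cdot\mathrm{Opt}(t)$ at which the set $R$ of released, unserved requests is nonempty. It then follows $S(R,x)$.

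Fix a nonempty request sequence $\sigma$, and let $S_1,\dots,S_k$ be the schedules that the server starts. Schedule $S_i$ has request set $R_i$, starting time $t_i$ and length $s_i$. We write

$$f_i=t_i+s_i\qquad\text{and}\qquad A_i=\mathrm{Opt}(t_i).$$

The start rule ensures $t_i\ge\alpha A_i$. No request is released after $t_k$, so the algorithm's cost is $f_k$ and $\mathrm{Opt}(\sigma)=A_k$.

**Definition 1.** The schedule $S_i$ is *fresh* if it starts at $O$ at time $\alpha A_i$. It is *late* if all requests in $R_i$ are released after time $A_i/2$.

We record the basic behaviour of the algorithm (cf. [4]).

**Observation 1.**

a) *If $S_i$ is fresh, then $s_i\le A_i$.*

b) *$S_1$ is fresh. If a return begins during $(t_i,t_{i+1}]$, then $S_{i+1}$ is fresh.*

c) *If no return begins during $(t_i,t_{i+1}]$, then $S_{i+1}$ starts at the endpoint of $S_i$ at time $\max\{f_i,\alpha A_{i+1}\}$, and all requests in $R_{i+1}$ are released after $t_i$.*

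*Proof.* Part a) holds because $\mathrm{Opt}[t_i]$ serves $R_i$ starting from $O$.

All requests released up to $t_j$ are released by time $A_j$. Hence $t_j$ is the first time, from $\alpha A_j$ on, at which the server is free. The server is at $O$ before $S_1$, and any return begun by time $t_{i+1}$ ends at $O$ by time $\alpha A_{i+1}$. This gives b).

Without a return, the server completes $S_i$ at time $f_i$, having served everything released up to $t_i$, and stays where it is. This gives c). ∎

## 3 Analysis on general metric spaces

The hypothesis of Theorem 1 says that $\alpha>1$ and $\alpha^2\ge\alpha+\frac23$. In particular, $\alpha^2\ge2$ and $1+\frac1{2\alpha}\le\alpha$.

**Definition 2.** The schedule $S_i$ is *good* if it is fresh or late and satisfies $f_i\le(1+\alpha)A_i$.

We show by induction that all schedules are good. By Observation 1, fresh schedules are good, which settles the base case and every step containing a return.

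For the rest of the section, assume that $S_i$ is good and that no return begins during $(t_i,t_{i+1}]$. Abbreviate

$$s=s_i,\qquad f=f_i,\qquad A=A_i,\qquad B=A_{i+1}.$$

We name three points:

- $p$ is the place of the last delivery of $S_i$, and thus the starting point of $S_{i+1}$.
- $q$ is the place of the last delivery from $R_i$ in $\mathrm{Opt}[t_{i+1}]$, which happens at time $T\le B$.
- $a$ is the place of the first pickup from $R_{i+1}$ in $\mathrm{Opt}[t_{i+1}]$, which happens at time $\tau\le B$.

Both $p$ and $q$ are destinations of requests in $R_i$. So $\mathrm{Opt}[t_i]$ visits $O$, $p$ and $q$, and

$$d(O,p)\le A,\qquad d(p,q)\le A. \tag{1}$$

The first lemma says that the optimum cannot grow much without causing a return.

**Lemma 1.** *We have $B<2\alpha A$, and $S_{i+1}$ is late.*

*Proof.* Let $r$ be the last release time up to $t_{i+1}$. Then $t_i<r\le B$ and $\mathrm{Opt}(r)=B$.

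Suppose that $B\ge2\alpha A$. Then $f\le(1+\alpha)A\le B$. So at time $r$, the server has the option of being at $p$, with $S_i$ completed, by time $B$. By (1), it can then reach $O$ by time

$$B+A\le\Bigl(1+\frac1{2\alpha}\Bigr)B\le\alpha B.$$

A return therefore begins at time $r$, contrary to our assumption.

Hence $B<2\alpha A$, and all requests in $R_{i+1}$ are released after $t_i\ge\alpha A>B/2$. ∎

The second lemma bounds the time at which the server could join the optimum's route at $q$.

**Lemma 2.** *We have $f+d(p,q)\le\alpha^2A+\min\{T,\alpha A\}$.*

*Proof.* By (1), $f+d(p,q)\le(2+\alpha)A\le\alpha^2A+\alpha A$. It remains to show that $f+d(p,q)\le\alpha^2A+T$.

By the choice of $q$, the solution $\mathrm{Opt}[t_{i+1}]$ delivers a request of $R_i$ at $p$ no later than time $T$.

If $S_i$ is late, this delivery happens after time $A/2$. Thus $d(p,q)\le T-A/2$, and

$$f+d(p,q)\le\bigl(\alpha+\tfrac12\bigr)A+T\le\alpha^2A+T. \tag{2}$$

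If $S_i$ is fresh, it is a shortest way to serve $R_i$ from $O$, so $s\le T$. Moreover, $S_i$ visits $O,q,p$ in this order, whereas $\mathrm{Opt}[t_{i+1}]$ visits $O,p,q$ in this order by time $T$. Adding the two routes gives

$$2T\ge s+T\ge d(O,q)+d(O,p)+2d(p,q)\ge3d(p,q). \tag{3}$$

Using $s\le T$ and $s\le A$, we obtain

$$f+d(p,q)\le\alpha A+s+\tfrac23T\le\alpha A+\tfrac23s+T\le\bigl(\alpha+\tfrac23\bigr)A+T\le\alpha^2A+T. \qquad ∎$$

*Proof of Theorem 1.* By Lemma 1, the induction step only requires $f_{i+1}\le(1+\alpha)B$. The requests in $R_{i+1}$ are released after $t_i$, so $\tau\ge\alpha A>B/2$. One way to serve them from $p$ is to go to $a$ and copy $\mathrm{Opt}[t_{i+1}]$ from time $\tau$ on. Therefore

$$s_{i+1}\le d(p,a)+B-\tau. \tag{4}$$

By Observation 1c), $t_{i+1}$ equals $\alpha B$ or $f$.

Suppose that $t_{i+1}=\alpha B$. The solution $\mathrm{Opt}[t_{i+1}]$ is at $a$ at time $\tau$ and at $p$ at some time in $[0,B]$. Hence $d(p,a)\le\max\{\tau,B-\tau\}=\tau$. Now (4) gives $s_{i+1}\le B$, so $f_{i+1}\le(1+\alpha)B$.

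Suppose that $t_{i+1}=f$. Since $d(q,a)\le|T-\tau|$ and $\alpha A\le\tau$, Lemma 2 gives

$$f+d(p,a)\le\alpha^2A+\min\{T,\tau\}+|T-\tau|=\alpha^2A+\max\{T,\tau\}\le\alpha\tau+B.$$

With (4), we get $f_{i+1}\le(\alpha-1)\tau+2B\le(1+\alpha)B$.

This completes the induction. In particular, the algorithm's cost is $f_k\le(1+\alpha)\mathrm{Opt}(\sigma)$.

For the matching lower bound, take the single request $(x,x;0)$ with $x\ne O$. The optimum pays $d(O,x)$. The algorithm leaves $O$ at time $\alpha\, d(O,x)$ and pays $(1+\alpha)\,d(O,x)$. ∎

## 4 Analysis on the half-line

Let $M=\mathbb R_{\ge0}$, $O=0$ and $\alpha=\frac{1+\sqrt3}2$, so that $\alpha^2=\alpha+\frac12$ and $1+\frac1{2\alpha}=\alpha$. We keep the setting of Section 3. Everything there except Lemma 2 remains valid for this $\alpha$. Lemma 2 was applied only when $t_{i+1}=f$, in which case $f\ge\alpha B$. Theorem 2 thus follows from the next lemma.

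**Lemma 3.** *On the half-line, if $f\ge\alpha B$, then $f+d(p,q)\le\alpha^2A+\min\{T,\alpha A\}$.*

*Proof.* If $S_i$ is late, then (2) still holds. Also, $\mathrm{Opt}[t_i]$ visits both $p$ and $q$ during $(A/2,A]$, so $d(p,q)\le A/2\le B/2$.

If $S_i$ is fresh, the routes $O,q,p$ and $O,p,q$ both have length at most $T$, as before. The one that first visits the point farther from $O$ has length at least $2d(p,q)$. Hence $d(p,q)\le T/2\le B/2$, and

$$f+d(p,q)\le\alpha A+s+\tfrac12T\le\bigl(\alpha+\tfrac12\bigr)A+T=\alpha^2A+T.$$

In both cases, we also have

$$f+d(p,q)\le f+\tfrac12B\le\Bigl(1+\frac1{2\alpha}\Bigr)f=\alpha f\le\alpha^2A+\alpha A. \qquad ∎$$
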